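# Hollow nuclei restore the surface scaling of the nucleation barrier in hyperuniform fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperuniform active fluids are thought to resist nucleation. Theories based on a compact droplet give a barrier growing with the critical radius as $R_c^3$ in three dimensions and $R_c^2\ln R_c$ in two, a full power above equilibrium. Here we bound the weak-noise action of the full density field over all paths. For hyperuniform Model B with a quartic free energy, we prove that the barrier scales as $R_c^{d-1}$ up to logarithms, in both $d=2$ and $d=3$. The compact droplet is therefore not the dominant route at small supersaturation. A cheaper one creates a large, thin, hollow shell, which then collects the required mass almost without help from the noise. A lower bound, valid for any shape and number of nuclei, shows that the exponent $d-1$ cannot be reduced.

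---

An equilibrium fluid at small supersaturation nucleates with probability $e^{-W(R_c)/k_BT}$, where $W(R)$ is the reversible work of forming a droplet and $R_c$ is the critical radius [1]. The barrier has the scaling of a surface,

$$W(R_c)=\gamma_0A_c/d\propto R_c^{d-1},\tag{1}$$

with $\gamma_0$ the surface tension and $A_c$ the area of the critical droplet. In active systems $W$ gives way to a quasi-potential, usually computed by reducing the field dynamics to the droplet radius [2,3].

Fluids whose noise conserves the center of mass are hyperuniform [4], and for them this reduction gives a striking result. Maire obtained the barrier in $d=3$ [5] and later its leading behavior in $d=2$ [6]:

$$\tilde W(R_c)=\tfrac{2\pi}{3}\kappa\Delta\rho^2R_c^3\quad(d=3),\qquad \tilde W(R_c)\simeq\tfrac{\pi}{6}\kappa\Delta\rho^2R_c^2\ln R_c\quad(d=2).\tag{2}$$

Here $\kappa$ is the square-gradient coefficient and $\Delta\rho$ the density jump at coexistence. Numerical action minimization in $d=2$ is consistent with this prediction [6], and small capillary deformations were found not to assist nucleation [5]. These results suggest that hyperuniformity raises the exponent of the barrier by one.

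Equation (2) is, however, the cost of one route, whereas the barrier is a minimum over all routes. We show that this minimum has the equilibrium exponent. Hyperuniform noise is poor at moving mass over long distances, but it can build a thin film from nearby material at a cost per unit area that is only polylogarithmic. A closed film much larger than $R_c$ then absorbs mass by itself, fast enough to become supercritical before it collapses.

Two ingredients have precedents. Creating double interfaces is a known way of lowering the action in the nonconserved Allen–Cahn equation [7]. The shrinkage of hollow particles by diffusion through their wall has been studied in materials science [8]. What we add is the exponential amplification of a shell in a supersaturated fluid, and error bounds that turn it into a statement about the full field theory.

Section I defines the barrier and states the result. Section II proves the lower bound, Sec. III constructs the hollow path, and Sec. IV discusses the consequences. The estimates and the two-dimensional construction are in the appendices.

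## I. HYPERUNIFORM MODEL B AND ITS BARRIER

We consider the dynamics of Refs. [5,6] in $\mathbb R^d$, with $d=2$ or $3$ and unit mobility:

$$\partial_t\rho=\nabla^2\big(\tilde\mu[\rho]+\sqrt{2D}\,\zeta\big),\qquad \tilde\mu=\frac{\delta\Omega}{\delta\rho},\qquad \Omega[\rho]=\int\Big[U(\rho)+\frac\kappa2|\nabla\rho|^2\Big]d\boldsymbol r.\tag{3}$$

The noise $\zeta$ is white, $\rho_s$ is the metastable density, and $U(\rho)=f(\rho)-f(\rho_s)-\mu_s(\rho-\rho_s)$ with $\mu_s=f'(\rho_s)$.

We take a quartic double well, in units where

$$f=\tfrac12(1-\rho^2)^2,\qquad \kappa=1,\qquad \rho_s=-1+\epsilon,\qquad 0<\epsilon\ll1.$$

The flat interface is $g(x)=\tanh x$, so $\Delta\rho=2$ and $\gamma_0=4/3$. The bulk gain is $\Delta f=-\min U\simeq8\epsilon$, and $R_c=(d-1)\gamma_0/\Delta f\simeq(d-1)/(6\epsilon)$.

At weak noise a path has weight $e^{-\mathcal A/D}$, where $\mathcal A$ is the Freidlin–Wentzell action [9]:

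$$\mathcal A=\frac14\int_0^{t_f}\|h\|^2dt,\qquad \partial_t\rho=\nabla^2(\tilde\mu[\rho]+h).\tag{4}$$

Here $\|\cdot\|$ is the $L^2$ norm. The nucleation barrier is

$$\mathcal B=\inf\{\mathcal A:\ \rho(0)=\rho_s,\ \ \Omega[\rho(t_f)]<0\}.\tag{5}$$

The infimum runs over all durations and all paths for which $\rho-\rho_s$ is $C^1$ in time with values in $H^2$. A state with $\Omega<0$ cannot relax back to $\rho_s$, since the noiseless dynamics lowers $\Omega$. Noiseless growth costs nothing, so Eq. (5) includes the usual passage through a critical droplet.

**Main result.** *There is a constant $C$ such that, as $\epsilon\to0$,*

$$\big(\tfrac12-o(1)\big)W(R_c)\ \le\ \mathcal B\ \le\ C\,R_c^{d-1}(\ln R_c)^{p},\qquad p=\begin{cases}5,&d=3,\\8,&d=2.\end{cases}\tag{6}$$

*In particular, $\ln\mathcal B/\ln R_c\to d-1$ and $\mathcal B/\tilde W(R_c)\to0$.*

Throughout, $L=\ln(1/\epsilon)$. We write $X\lesssim Y$ for $X\le CY$ with $C$ independent of $\epsilon$, and $X\lessapprox Y$ when a fixed power of $L$ is also allowed.

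## II. A LOWER BOUND FOR ALL PATHS

The action does not control $\Omega$ itself, because short wavelengths are cheap to excite. We therefore use its Moreau envelope [10] in the norm $\|z\|_{-1}^2=\langle z,(-\nabla^2)^{-1}z\rangle$. With $K=-\min f''=2$ and $\lambda=K^2/\kappa$, we define

$$\Omega_\lambda[\rho]=\min_{z\in H^1\cap\dot H^{-1}}\Big\{\Omega[\rho-z]+\frac\lambda2\|z\|_{-1}^2\Big\}.\tag{7}$$

Since $\kappa k^2+\lambda/k^2\ge2K$, the second variation in $z$ is bounded below by the Fourier multiplier $\frac12(\kappa k^2+\lambda/k^2)$. The minimizer is therefore unique, and it depends smoothly on $\rho$ by the implicit function theorem. The smoothed field $\psi=\rho-z$ satisfies $\tilde\mu[\psi]=\lambda(-\nabla^2)^{-1}z$, which is also the gradient of $\Omega_\lambda$. Along any path of Eq. (4),

$$\frac{d\Omega_\lambda}{dt}=-\lambda\langle z,\tilde\mu[\rho]+h\rangle.$$

Adding and subtracting $\tilde\mu[\psi]$, and using $f''\ge-K$, we find

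$$\langle z,\tilde\mu[\rho]\rangle\ge\kappa\|\nabla z\|^2-K\|z\|^2+\lambda\|z\|_{-1}^2\ge K\|z\|^2.$$

Hence

$$\frac{d\Omega_\lambda}{dt}\le\lambda\big(\|z\|\|h\|-K\|z\|^2\big)\le\frac K\kappa\,\frac{\|h\|^2}{4}.\tag{8}$$

The path $\psi(t)$ is continuous in $H^1$ and starts at $\rho_s$. It ends at negative $\Omega$, because $\Omega[\psi]\le\Omega_\lambda[\rho]\le\Omega[\rho]$. By Eq. (8), it never exceeds $\Omega=K\mathcal A/\kappa$. Therefore

$$\mathcal B\ge\frac{\kappa}{K}\,\Delta\Omega,\tag{9}$$

where $\Delta\Omega$ is the equilibrium barrier, the smallest possible maximum of $\Omega$ along such a path. In terms of the mode temperature $Dk^2$, nucleation is no easier than in equilibrium at the temperature of the marginal spinodal wavenumber, $k^2=K/\kappa$.

It remains to check that $\Delta\Omega\ge(1-o(1))W(R_c)$. Gelantalis and Westdickenberg proved this on large tori [11], and their argument is short in $\mathbb R^d$. Fix $\delta>0$ and let $\mathcal V=\int\chi(\rho)\,d\boldsymbol r$, where $\chi$ rises linearly from $0$ at $1-2\delta$ to $1$ at $1-\delta$.

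For small $\epsilon$ we have $U\ge0$ when $\rho\le1-\delta$, and $U\ge-\Delta f$ everywhere. Where $-1+\delta<\rho<1-2\delta$, we use $U+\frac12|\nabla\rho|^2\ge\sqrt{2U}\,|\nabla\rho|$. The coarea formula and the isoperimetric inequality then give

$$\Omega\ge\gamma_\delta\,\mathrm{Area}(\mathcal V)-\Delta f\,\mathcal V,\qquad \gamma_\delta=\int_{-1+\delta}^{1-2\delta}\sqrt{2U}\,d\rho,$$

where $\mathrm{Area}(\mathcal V)$ refers to a ball of volume $\mathcal V$. Since $\mathcal V$ is continuous and starts from zero, any path to $\Omega<0$ crosses the maximum of the right-hand side. Sending $\epsilon\to0$ and then $\delta\to0$ gives $\gamma_\delta\to\gamma_0$. With $\kappa/K=1/2$, this proves the left inequality of Eq. (6).

## III. NUCLEATION THROUGH A HOLLOW SHELL

Any admissible path gives an upper bound on $\mathcal B$. We construct one and compute exactly the force $h$ that it requires.

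### A. Setup

Consider a dense wall between radii $a(t)$ and $b(t)$, with thickness $m=b-a$. Writing $g_a=g(r-a)$ and $g_b=g(r-b)$, we set

$$\rho=\rho_s+\phi+v,\qquad \phi=g_a-g_b,\qquad v=v_1+v_2+v_3.\tag{10}$$

We smooth the exponentially small cusp of $\phi$ at the origin with a cutoff in $r<1$. Terms exponentially small in the shell radius are omitted from now on.

With $c=f''(\rho_s)=4+O(\epsilon)$, the three diffusion fields solve

$$\begin{aligned}(\partial_t-c\nabla^2)v_1&=0,&v_1(0)&=-\phi(0),\\(\partial_t-c\nabla^2)v_2&=-\partial_t\phi,&v_2(0)&=0,\\(\partial_t-c\nabla^2)v_3&=6\rho_s\nabla^2(v_2^2),&v_3(0)&=0.\end{aligned}\tag{11}$$

The field $v_1$ is the depletion left by the initial film, and its initial value ensures that $\rho(0)=\rho_s$. The field $v_2$ feeds the moving wall, and $v_3$ corrects for nonlinear diffusion. Together they give

$$\partial_t\rho=\nabla^2\big(cv+6\rho_sv_2^2\big),$$

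so the conservation law holds exactly.

### B. The required force

Let $\omega=(1-g_a)(1+g_b)$. The relations $g'=1-g^2$ and $g''=f'(g)$, with the addition formula for $\tanh$, yield

$$\omega=\frac{2\phi}{e^{2m}-1},\qquad \phi(2-\phi)=g_a'+g_b'-2\omega,\qquad f'(\phi-1)-\partial_r^2\phi=6\omega\phi.$$

With $u=\epsilon+v$, we also have

$$f'(\rho)=f'(\rho_s+v)+f'(\phi-1)-6\phi(2-\phi)u+6\phi u^2.$$

Inserting these identities in $h=cv+6\rho_sv_2^2-\tilde\mu$ gives

$$\begin{aligned}h={}&6g_a'\Big(u+\frac{d-1}{6r}\Big)+6g_b'\Big(u-\frac{d-1}{6r}\Big)\\&-6\omega(\phi+2u)-6\phi u^2-6\rho_s(v^2-v_2^2)-2v^3+\nabla^2v.\end{aligned}\tag{12}$$

The first line measures the violation of the Gibbs–Thomson condition at each interface.

As a check, which is not needed for the proof, keep only the outer interface in $d=3$ and use the quasistatic value $u(b)\simeq\epsilon-b\dot b/2$. The first line then gives

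$$\mathcal A\simeq\int12\pi b^4\Big[\dot b-\frac{2}{3b}\Big(\frac1{R_c}-\frac1b\Big)\Big]^2dt.$$

This is the action of the radius equation of Ref. [5], and its minimum is Eq. (2).

### C. Shell dynamics

We now choose $a(t)$ and $b(t)$ so that the first line of Eq. (12) nearly vanishes. We treat $d=3$ here and $d=2$ in Appendix C.

The quasistatic field of a sharp wall solves

$$c\nabla^2\Psi=2\dot b\,\delta(r-b)-2\dot a\,\delta(r-a),\tag{13}$$

and equals

$$\Psi=-\frac2c\Big[\frac{b^2\dot b}{\max(r,b)}-\frac{a^2\dot a}{\max(r,a)}\Big].$$

We impose $\epsilon+\Psi(a)=-1/(3a)$ and $\epsilon+\Psi(b)=1/(3b)$. Solving for the velocities gives

$$\dot a=-\frac{c\,(a+b)}{6a^2m},\qquad \dot b=\frac c{2b}\Big(\epsilon-\frac2{3m}\Big),\qquad \dot m=\frac c{2b}\Big(\epsilon+\frac{b+2a}{3a^2}\Big).\tag{14}$$

The wall always thickens, and its inward drift slows down as it does so. In particular $db/dm\ge-2/(3\epsilon m)$, so

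$$b\ge b(0)-\frac{2}{3\epsilon}\ln\frac{m}{m(0)}.\tag{15}$$

This is the central mechanism. *Each factor of $e$ gained in thickness costs at most about $2R_c$ in radius.* A shell of radius of order $R_c\ln R_c$ can thus thicken from an almost microscopic value to order $R_c$.

We start from $a(0)=R=2L/\epsilon$ and $m(0)=L$, and stop at the time $t_f$ when $m=1/\epsilon$. Equation (15) gives $b\ge2R/3$ throughout. Equation (14) gives $\dot m\gtrsim\epsilon/R=2L/R^2$.

### D. Cost of the path

The rest of the proof uses only three properties of the shell. Let $\tau=R^2+t$, and let $M=\int\phi\,d\boldsymbol r$ be the mass of the wall.

**(i) Geometry.** We have $R/2\le a<b\le2R$ and $0.9L\le m\le1/\epsilon$, with $m(0)=L$ and $m(t_f)=1/\epsilon$. Moreover,

$$|\dot a|+|\dot b|\lesssim\frac1{Rm}\lesssim\frac{R}{L\tau}.\tag{16}$$

**(ii) Gibbs–Thomson condition.** We have $\|v_2\|_\infty\lesssim\epsilon$. For $r\le3R$ we can write $\epsilon+v_2=u_0+\eta$, where

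$$u_0(a)=-\frac{d-1}{6a},\qquad u_0(b)=\frac{d-1}{6b},\qquad |\partial_ru_0|\lesssim\frac1{Rm},\qquad \int_0^{t_f}\sup_{r\le3R}\eta^2\,dt\lesssim L^q.$$

**(iii) Final depletion.** $\|v_2(t_f)\|^2\le(1+o(1))\,\epsilon M(t_f)$.

In $d=3$, property (i) follows from Sec. III C, and Appendix A proves (ii) and (iii) with $q=3$. In $d=2$, Appendix C proves all three with $R\propto L^2/\epsilon$ and $q=6$.

Appendix B bounds every term of Eq. (12) from these properties. It shows that

$$\mathcal A\lesssim R^{d-1}L^q,\qquad \Omega[\rho(t_f)]<0.\tag{17}$$

The action is thus at most of order $\epsilon^{-2}L^5$ in $d=3$ and $\epsilon^{-1}L^8$ in $d=2$. This is the right inequality of Eq. (6).

## IV. DISCUSSION

Hyperuniformity does not change the exponent of the nucleation barrier in Model B. Equation (2) remains the reduced-theory cost of growing a compact droplet, but it exceeds the barrier by a factor $R_c^{1-o(1)}$ in the limit for which it was derived. A capillary-wave expansion cannot detect this, because a shell is not a small deformation of a droplet.

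The shell is useless in equilibrium, since its free energy far exceeds $W(R_c)$. With hyperuniform noise, interfacial area is cheap and forced mass transport is expensive. It then pays to create excess area and let diffusion supply the mass.

The result has several limits. It concerns the action, so the limit $D\to0$ comes before $R_c\to\infty$. We have not determined the exact power of the logarithm or shown that the shell is the minimizing path. The upper bound uses the quartic form of $f$, and the higher-order mobilities of Ref. [6] are not covered.

We have also not located the crossover from compact to hollow nucleation. In $d=2$, our bound improves on Eq. (2) only when $R_c\gg\ln^7R_c$. It therefore does not conflict with the numerical results of Ref. [6], where $R_c$ is at most a few tens of interface widths. Action minimization started from hollow trial paths would be a natural way to look for this crossover.

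## Appendix A: The diffusion field

### 1. Replacing the wall by a sharp one

This step holds for $d=2$ and $d=3$. Let $G_s$ be the kernel of $e^{cs\nabla^2}$, and let $\Gamma_s(\boldsymbol r,r')$ be the integral of $G_s(\boldsymbol r-\cdot)$ over the sphere of radius $r'$ centered at the origin.

A sphere meets a ball of radius $\ell$ in an area $\lesssim\ell^{d-1}$, so $\Gamma_s\lesssim s^{-1/2}$. Also $\Gamma_s\lesssim r'^{\,d-1}s^{-d/2}$, and these two bounds imply $\Gamma_s\lesssim r'/s$. Using $|\nabla G_s|\lesssim s^{-1/2}G_{2s}$, we obtain

$$\Gamma_s\lesssim s^{-1/2},\qquad |\partial_{r'}\Gamma_s|\lesssim s^{-1}.\tag{A1}$$

Since $g'$ has integral $2$ and exponential tails,

$$|G_s*(g_b'-2\delta(r-b))|\lesssim\min(s^{-1/2},s^{-1}),$$

and likewise at $a$.

We also need two time integrals. Splitting them at $t/2$ shows that, for $t\le\epsilon^{-4}$,

$$\int_0^t\frac{dt'}{(R^2+t')\sqrt{t-t'}}\lesssim\frac L{\sqrt\tau},\qquad \int_0^t\frac{\min\big((t-t')^{-1/2},(t-t')^{-1}\big)}{R^2+t'}\,dt'\lesssim\frac L\tau.\tag{A2}$$

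Now $v_2=-\int_0^tG_{t-t'}*\partial_t\phi\,dt'$, with $\partial_t\phi=\dot bg_b'-\dot ag_a'$. By Eqs. (16) and (A2), replacing $\partial_t\phi$ with the sharp source of Eq. (13) changes $v_2$ by $O(R/\tau)$. An integration by parts in time then gives, uniformly in space,

$$v_2=\Psi(t)-G_t*\Psi(0)-\int_0^tG_{t-t'}*\partial_t\Psi(t')\,dt'+O(R/\tau).\tag{A3}$$

### 2. Properties (ii) and (iii) in three dimensions

With the velocities of Eq. (14),

$$\Psi=\begin{cases}-\epsilon-\dfrac1{3a},&r\le a,\\[2mm]-\epsilon+\dfrac{2r-a-b}{3mr},&a\le r\le b,\\[2mm]-\dfrac{\epsilon b-1/3}{r},&r\ge b.\end{cases}$$

The function $u_0=\epsilon+\Psi$ has the boundary values and the slope required in (ii). Using Eq. (16) and $\epsilon R=2L$, we find

$$|\Psi|\lesssim\frac{L}{R+r},\qquad |\partial_t\Psi|\lesssim\frac1\tau\Big[\frac1{R+r}+\frac{\mathbf 1_{a<r<b}}{Lm}\Big].$$

We have $G_s*(R+r)^{-1}\lesssim(R+\sqrt s)^{-1}$, and Eq. (A1) gives $G_s*\mathbf 1_{a<r<b}\lesssim m/\sqrt s$. Equations (A2) and (A3) therefore give

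$$|\eta|=|v_2-\Psi|\lesssim L/\sqrt\tau$$

everywhere. Hence $\|v_2\|_\infty\lesssim\epsilon$ and $\int\sup\eta^2dt\lesssim L^3$, which proves (ii).

For (iii), we use $\|G_s\|\lesssim s^{-3/4}$ and $\|\partial_t\phi\|_1\lesssim R^3/(L\tau)$. With Eq. (B1) below,

$$\|v_2(t_f)\|\lesssim R^3t_f^{-3/4}\lessapprox R^{3/4}.$$

This is more than enough, since $\epsilon M(t_f)$ is of order $R^2$.

## Appendix B: Action and final free energy

Equation (16) gives both $d(m^2)/dt\lesssim1/R$ and $m\gtrsim L\tau/R^2$. Therefore

$$R/\epsilon^2\lesssim t_f\lesssim R^2/(\epsilon L),\tag{B1}$$

so $t_f$ equals $R^3$ up to powers of $L$. All time integrals below run over $[0,t_f]$.

### 1. Norms of the three fields

For $v_1=-G_t*\phi(0)$, Eq. (A1) and the energy identity of the heat equation give

$$\|v_1\|_\infty\lesssim\min(1,L/\sqrt t),\qquad \|v_1\|_1\lesssim R^{d-1}L,\qquad \int\|\nabla^2v_1\|^2dt\lesssim R^{d-1}.$$

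Interpolating between the first two bounds, we get

$$\int\|v_1\|_\infty^2dt\lesssim L^3,\qquad \iint v_1^4\lesssim R^{d-1}L^3,\qquad \epsilon^2\!\int\|v_1\|^2dt\lessapprox R^{d-3/2}.\tag{B2}$$

For $v_2$, Eq. (16) gives $\int\|\partial_t\phi\|_1dt\lesssim R^d$ and $\int\|\partial_t\phi\|^2dt\lesssim R^{d-1}/L^2$. Multiplying its equation by $v_2$, and then by $\nabla^2v_2$, we find

$$\begin{aligned}\sup_t\|v_2\|^2+\int\|\nabla v_2\|^2dt&\lesssim\epsilon R^d\lessapprox R^{d-1},\\ \sup_t\|\nabla v_2\|^2+\int\|\nabla^2v_2\|^2dt&\lesssim R^{d-1}/L^2.\end{aligned}\tag{B3}$$

For $v_3$, we use the same energy estimates and their $\dot H^{-1}$ analogue. The source obeys $\|v_2^2\|\lesssim\epsilon\|v_2\|$ and $\|\nabla(v_2^2)\|\lesssim\epsilon\|\nabla v_2\|$. The Gagliardo–Nirenberg inequality gives $\|\nabla^2(v_2^2)\|\lesssim\epsilon\|\nabla^2v_2\|$. Thus

$$\int\|v_3\|^2dt\lessapprox R^d,\qquad \sup_t\|v_3\|_{H^1}^2+\int\|\nabla v_3\|_{H^1}^2dt\lessapprox R^{d-3}.\tag{B4}$$

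For $n=4$ and $6$ we have $\|v_3\|_n^n\lesssim\|v_3\|_{H^1}^{n-2}\|\nabla v_3\|^2$, so $\iint(v_3^4+v_3^6)\lessapprox1$.

### 2. The action

We bound the space-time integral of the square of each term in Eq. (12).

*Interfacial terms.* For $R/4\le r\le3R$, property (ii) gives

$$\Big|u-\frac{d-1}{6r}\Big|\lesssim\frac{|r-b|}{Rm}+|\eta|+|v_1|+|v_3|,$$

and similarly at $a$. Outside this range the weights $g_a'$ and $g_b'$ are exponentially small. The first three contributions cost, respectively, at most of order $R^{d-1}/L^2$, $R^{d-1}L^q$ and $R^{d-1}L^3$.

For the fourth, integrating $\partial_r(v_3^2)$ from $r$ to infinity gives $r^{d-1}v_3^2\lesssim\|v_3\|\|\nabla v_3\|$. By Eq. (B4), its cost is $\lessapprox R^{d-3/2}$.

*Overlap of the interfaces.* Since $m\ge0.9L$, the term containing $\omega$ costs $\lessapprox\epsilon^{3.6}R^{d-1}t_f=o(R^{d-1})$.

*Nonlinearity in the wall.* We have $\phi^2u^4\lesssim\epsilon^4\phi^2+v_1^4+v_3^4$. The first piece costs $\lesssim\epsilon^3R^{d-1}t_f\lesssim R^{d-1}L^3$, and the other two were bounded above.

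*Bulk nonlinearity.* We have

$$(v^2-v_2^2)^2+v^6\lesssim v_1^4+v_3^4+v_3^6+\epsilon^2(v_1^2+v_3^2)+\epsilon^4v_2^2.$$

By Eqs. (B1)–(B4), the first term costs $\lesssim R^{d-1}L^3$ and all the others cost $o(R^{d-1})$.

*Gradient term.* The bounds above give $\int\|\nabla^2v\|^2dt\lesssim R^{d-1}$.

Since $q\ge3$, the sum is $\lesssim R^{d-1}L^q$.

### 3. The final state

Expanding the quartic gives

$$U(\rho)=U(\rho_s+v)+f(\phi-1)-\mu_s\phi+f'(\phi-1)u-3\phi(2-\phi)u^2+2\phi u^3.$$

At time $t_f$, we have $\|v_1\|_{H^1}\lesssim\|\phi(0)\|_1t_f^{-d/4}\lesssim1$ and $\|v_3\|_{H^1}\lessapprox1$. We also have $\|v_2\|_\infty\lesssim\epsilon$, $\|v_2\|^2\lesssim R^{d-1}$ and $\|\nabla v_2\|^2=o(R^{d-1})$.

The last three terms of the expansion, and the gradient terms involving $v$, therefore integrate to $o(R^{d-1})$. The first term integrates to $\frac c2\|v_2\|^2+o(R^{d-1})$.

Let $A$ be the total area of the two interfaces. Since $m=1/\epsilon\ll R$, we have $\epsilon M=(1+o(1))A$. With $\mu_s\simeq4\epsilon$ and property (iii),

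$$\Omega[\rho(t_f)]=\gamma_0A-\mu_sM+\frac c2\|v_2\|^2+o(A)\le\Big(\frac43-4+2+o(1)\Big)A<0.$$

This completes the proof of Eq. (17).

## Appendix C: The shell in two dimensions

In $d=2$ the diffusion field has a long memory, which must be kept.

### 1. Equations of motion and property (i)

We take $a(0)=R=NL^2/\epsilon$ and $m(0)=L$, with $N$ a large constant. The wall has mass $M=2\pi(b^2-a^2)$, and we write $Q=\dot M$. The shell is defined by

$$\dot a=-\frac{c\,(a+b)}{12a^2b\ln(b/a)},\qquad \Lambda Q(t)+\int_0^t\frac{Q(t')\,dt'}{R^2+t-t'}=F,\tag{C1}$$

where

$$\Lambda=\ln(4cR^2/b^2)-\gamma_E,\qquad F=4\pi c\Big(\epsilon-\frac1{6b}\Big),$$

and $\gamma_E$ is Euler's constant.

The second equation is a Volterra equation of the second kind. Picard iteration gives a local $C^1$ solution with $Q(0)>0$. We follow it as long as $Q>0$, $a>R/2$, $m<1/\epsilon$ and $t<\epsilon^{-4}$.

In this range $1/2\le\Lambda\le4$ and $F$ is of order $\epsilon$. Hence $Q\lesssim\epsilon$ and $|\dot a|+|\dot b|\lesssim1/(Rm)$. Integrating the Volterra equation in time gives

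$$\int_0^tF\,dt'\le\big[4+\ln(1+t/R^2)\big]\big[M(t)-M(0)\big],$$

so $M(t)-M(0)\gtrsim\epsilon t/L$. Since $M=2\pi(a+b)m$ and $a$ decreases,

$$m\ge0.9L,\qquad m\gtrsim L\,(1+Nt/R^2),$$

with constants independent of $N$. The time limit $\epsilon^{-4}$ is therefore never reached. Also $\int|\dot a|\,dt\lesssim R/N$, and we fix $N$ so that this displacement is below $R/4$.

Suppose that $Q$ has a first zero. Differentiating Eq. (C1) at that time gives

$$\Lambda\dot Q=\dot F+\int_0^t\frac{Q(t')\,dt'}{(R^2+t-t')^2}\ge\dot F+\frac F\tau>0,$$

because $|\dot F|\lesssim1/(RL\tau)\ll\epsilon/\tau$. This is impossible at a first zero. The evolution thus ends with $m=1/\epsilon$, and (i) holds.

We also need a bound on $\dot Q$. The derivative of Eq. (C1) can be written as

$$\Lambda\dot Q+\int_0^t\frac{\dot Q(t')\,dt'}{R^2+t-t'}=\dot F-\dot\Lambda Q-\frac{Q(0)}\tau=O(\epsilon/\tau).$$

The kernel $1/(R^2+|t-t'|)$ is positive definite, being a positive mixture of decaying exponentials. Multiplying by $\dot Q$ and integrating gives

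$$\int_0^{t_f}\dot Q^2\,dt\lesssim\epsilon^2/R^2.\tag{C2}$$

### 2. Property (ii)

Equation (13) is solved by $\Psi=Q\mathcal N+\Psi_1$, with

$$\mathcal N=\frac1{2\pi c}\ln\frac{\max(r,b)}R,\qquad \Psi_1=-\frac{a+b}{6ab}\,\frac{\ln[\max(r,b)/\max(r,a)]}{\ln(b/a)}.$$

For $r\le3R$,

$$G_s*\mathcal N=\mathcal J(s)+O\Big(\frac{R^2}{R^2+s}\Big),\qquad \mathcal J(s)=\frac{\ln(1+s/R^2)+\ln4c-\gamma_E}{4\pi c}.$$

Indeed, both sides are $O(1)$ when $s\le R^2$. For larger $s$, the function $\mathcal N$ differs from $\ln(r/R)/(2\pi c)$ by $O(R^2)$ in $L^1$. The convolution $G_s*\ln r$ equals $\frac12(\ln4cs-\gamma_E)$ at the origin, and its Laplacian is $O(1/s)$.

We now define

$$u_0=\epsilon+\Psi-Q(0)\mathcal J(t)-\int_0^t\mathcal J(t-t')\dot Q(t')\,dt'.$$

After an integration by parts, the Volterra equation states that $u_0(b)=1/(6b)$. The form of $\Psi_1$ then gives $u_0(a)=-1/(6a)$. Moreover, $|\partial_ru_0|\lesssim1/(Rm)$, and $|u_0|\lesssim\epsilon$ for $r\le3R$.

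The part of $\partial_t\Psi$ not included in $u_0$ satisfies

$$|\partial_t\Psi-\dot Q\mathcal N|\lesssim\frac{R}{L\tau}\Big[\frac\epsilon R\mathbf 1_{r<b}+\frac{\mathbf 1_{a<r<b}}{Rm}\Big].$$

Equations (A1)–(A3) then give, for $r\le3R$,

$$|\eta|\lesssim\frac{\epsilon R}{\sqrt\tau}+\int_0^t\frac{R^2\,|\dot Q(t')|}{R^2+t-t'}\,dt'.$$

By Eq. (C2) and the Cauchy–Schwarz inequality, $|\eta|\lesssim\epsilon$. By Young's convolution inequality,

$$\int\sup_{r\le3R}\eta^2\,dt\lesssim\epsilon^2R^2L^2\lesssim L^6.$$

The source of $v_2$ is exponentially small for $r>3R$, so the maximum principle extends $|v_2|\lesssim\epsilon$ to the whole plane. This proves (ii) with $q=6$.

### 3. Property (iii)

We compare $v_2(t_f)$ with

$$v_*=-\int_0^{t_f}Q(t)\,G_{R^2+t_f-t}\,dt.$$

Because $Q>0$, Eq. (C1) gives $\|v_*\|_\infty\le\epsilon$. Also $\|v_*\|_1\le M(t_f)$, so $\|v_*\|^2\le\epsilon M(t_f)$.

The source $\partial_t\phi$ has total mass $Q$, lies at $r\lesssim R$, and has $L^1$ norm $\lesssim R^2/(L\tau)$. Using $\|G_s\|\lesssim s^{-1/2}$ and $\|\nabla G_s\|\lesssim s^{-1}$, we obtain

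$$\|G_s*\partial_t\phi-Q\,G_{R^2+s}\|\lesssim\frac{R^2}{L\tau}\min\Big(\frac1{\sqrt s},\frac Rs\Big).$$

Setting $s=t_f-t$ and integrating gives $\|v_2(t_f)-v_*\|\lesssim R^3/t_f\lessapprox1$. Since $\epsilon M(t_f)$ is of order $R$, property (iii) follows.
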